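# Exchanging energy and coupling: a unitary duality between quantum graphs and Jacobi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner's duality relates the eigenfunctions of a Schrödinger operator on a metric graph to those of an energy-dependent Jacobi matrix. We extend it to a unitary equivalence that exchanges energy and coupling constant. The equivalence holds for arbitrary locally finite graphs, edge lengths, integrable potentials and vertex conditions, wherever the two operators are self-adjoint. It needs no spectral gap, and it preserves the absolutely continuous and singular subspaces. In gaps of the decoupled operator, under a regularity condition, we also compare the two spectral measures at every point and scale, for every coupling. We apply the results to Exner's magnetic rectangular lattice and Maryland-type comb, and show by examples that they are sharp.

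## 1. Known results and what is new

Let $H_t$ be a Schrödinger operator on a metric graph, with edge lengths $\ell_e$ and potentials $q_e$, whose vertex coupling constants have all been shifted by $t\in\mathbb R$. For $\delta$ and $\delta'_s$ couplings, Exner [Ex] showed that solutions of $H_t\psi=E\psi$ correspond to solutions of
$$M(E)u=tu,$$
where $M(E)$ is a Jacobi matrix on the vertices. He proved that $\psi\in L^2$ if and only if $u\in\ell^2$, provided that $E$ lies in a gap of the decoupled operator $H^D$ and
$$\text{(i) }\sup_e\|q_e\|_\infty<\infty,\quad \text{(ii) }\inf_e\ell_e>0,\quad \text{(iii) }\sup_e\ell_e<\infty,\quad \text{(iv) }\sup_v\deg v<\infty .$$

The strongest further results known to me are the following.

* **Spectra as sets.** In gaps of $H^D$, boundary triple theory matches the spectrum and its point, discrete and essential parts [DM, BGP]. Continuous spectral types can be described through $M(z)$ at nonreal $z$ [BMN], but that description does not use the spectral theory of the self-adjoint matrices $M(E)$.
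* **Equilateral graphs.** Following von Below [vB] and Cattaneo [Ca], Brüning, Geyler and Pankrashkin [BGP] matched all spectral types. Pankrashkin [P1, P2] obtained a unitary equivalence; see also [ABMN, LP]. These theorems hold in gaps of $H^D$ and require $M(z)=(m(z)-X)/n(z)$, with scalar functions $m,n$ and one fixed bounded operator $X$. Unequal lengths or nonconstant couplings generally destroy this form.
* **Arbitrarily short edges.** Exner, Kostenko, Malamud and Neidhardt [EKMN] dropped (ii) and (iv). They matched self-adjointness, semiboundedness, negative spectra and related properties with those of one weighted discrete Laplacian.

Localization has also been proved for particular couplings by model-specific arguments [KP, P3].

This paper removes the special form of $M$.

1. Theorem 1 gives a unitary equivalence between the families $(H_t)_t$ and $(M(E))_E$. It uses none of (i)–(iv) and applies inside $\sigma(H^D)$.
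2. Theorem 2 determines the spectral decomposition of every single $H_t$ in the gaps of $H^D$, including Hausdorff dimensions, from the spectral measures of the matrices $M(E)$. After edges are subdivided, it applies to every self-adjoint $H_0$ at every energy.

One ingredient is spectral averaging [SW], whose operator-valued forms appear in [GMN, LT, GP]. The energy marginal of (2) below is an averaging formula, and Step 1 of its proof is a finite-rank formula of the kind found in [GMN]. To my knowledge, the unitary duality for infinite graphs, the resulting correspondence of spectral types, and the pointwise comparison are new.

## 2. Setting and main theorems

### The operators

Consider a countable, locally finite metric graph without isolated vertices. Loops and multiple edges are allowed. Assume $0<\ell_e<\infty$ and let $q_e\in L^1(0,\ell_e)$ be real. Put $\tau=-d^2/dx^2+q$ and $\mathcal H=\bigoplus_eL^2(e)$. Let $\mathcal H_c$ consist of the elements supported on finitely many edges. Inner products are antilinear in the first argument.

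At each vertex $v$, fix an angle $\omega_v$, an integer $0\le d_v\le\deg v$, an injective matrix $W_v:\mathbb C^{d_v}\to\mathbb C^{\deg v}$, and a Hermitian $d_v\times d_v$ matrix $A_v$. Let $\mathbf f(v),\mathbf f'(v)\in\mathbb C^{\deg v}$ be the boundary values and outgoing derivatives of $f$, and set
$$a_v(f)=\cos\omega_v\,\mathbf f(v)+\sin\omega_v\,\mathbf f'(v),\qquad b_v(f)=-\sin\omega_v\,\mathbf f(v)+\cos\omega_v\,\mathbf f'(v).$$

Let $\mathcal D$ consist of the functions such that $f,f'$ are absolutely continuous and $\tau f\in L^2$ on each edge, and $a_v(f)\in\operatorname{ran}W_v$ at each vertex. No global integrability is required. For $f\in\mathcal D$, define sequences $\Gamma_0f,\Gamma_1f$ by
$$a_v(f)=W_v(\Gamma_0f)_v,\qquad (\Gamma_1f)_v=W_v^*b_v(f)-A_v(\Gamma_0f)_v .$$
Write $\ell^2=\bigoplus_v\mathbb C^{d_v}$, with standard basis $(\delta_j)$.

The operator $H_t$ is the closure of $\tau$ on
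$$\{f\in\mathcal D\cap\mathcal H_c:\ \Gamma_1f=t\,\Gamma_0f\}.$$
As usual, $H_t^*$ acts as $\tau$ on all $f\in\mathcal D$ that satisfy these vertex conditions and have $f,\tau f\in\mathcal H$.

Exner's conditions are special cases:

* $\omega_v=0$, $W_v=(1,\dots,1)^\top$, $A_v=\alpha_v$ gives the $\delta$ coupling of strength $\alpha_v+t$.
* $\omega_v=\pi/2$, the same $W_v$, and $A_v=-\beta_v$ gives the $\delta'_s$ coupling of strength $\beta_v-t$.
* $d_v=0$ gives his condition at a loose end.

Every self-adjoint vertex condition occurs at $t=0$, already with $\omega_v=0$ [BK, Theorem 1.4.4]. Magnetic potentials can be gauged into phases in the $W_v$.

Let $H^D=\bigoplus_eH_e^D$ be the decoupled operator, defined by $a_v(f)=0$ for all $v$. The set $D=\bigcup_e\sigma(H_e^D)$ is countable, but $\sigma(H^D)=\overline D$ may contain intervals.

For $z\in\mathbb C\setminus D$ and any sequence $u$, let $\gamma(z)u$ be the unique $f\in\mathcal D$ with $\tau f=zf$ and $\Gamma_0f=u$. Put
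$$M(z)=\Gamma_1\gamma(z).$$
This block matrix couples only equal or adjacent vertices. In Exner's cases it is his Jacobi matrix, up to an overall sign. By construction,
$$\{\psi\in\mathcal D:\tau\psi=z\psi,\ \Gamma_1\psi=t\Gamma_0\psi\}=\{\gamma(z)u:\ M(z)u=tu\}.\tag{1}$$

For real $E\notin D$, we also write $M(E)$ for the closure in $\ell^2$ of this Hermitian matrix on finitely supported sequences. The sequence $\gamma(z)^*f$ has entries $\langle\gamma(z)\delta_j,f\rangle$. It is finitely supported if $f\in\mathcal H_c$.

### The unitary duality

For a set $B$ of pairs $(t,E)$, write $B_t=\{E:(t,E)\in B\}$ and $B^E=\{t:(t,E)\in B\}$. Let $\mu_t^f$ be the spectral measure of $f$ for $H_t$, and let $\nu_E^f$ be that of $\gamma(E)^*f$ for $M(E)$. An operator has *no spectrum of a given type in a Borel set* if its part of that type has zero spectral projection there.

**Theorem 1.** *Let $T\subset\mathbb R$ and $S\subset\mathbb R\setminus D$ be Borel sets such that $H_t$ is self-adjoint for $t\in T$ and $M(E)$ is self-adjoint for $E\in S$.*

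**(a)** *For every $f\in\mathcal H_c$,*
$$dt\,\mu_t^f(dE)=dE\,\nu_E^f(dt)\quad\text{as measures on }T\times S.\tag{2}$$

**(b)** *There is a unitary operator*
$$U:\ \mathcal K_H=\int_T^\oplus 1_S(H_t)\mathcal H\,dt\ \longrightarrow\ \mathcal K_M=\int_S^\oplus 1_T(M(E))\ell^2\,dE$$
*such that $U\,F(t,H_t)=F(M(E),E)\,U$ for every bounded Borel function $F$ on $T\times S$. In particular, for Borel $B\subset T\times S$,*
$$1_{B_t}(H_t)=0\text{ for a.e. }t\in T\iff 1_{B^E}(M(E))=0\text{ for a.e. }E\in S.\tag{3}$$

**(c)** *$U$ maps the direct integral of the absolutely continuous subspaces of the $H_t$ onto that of the $M(E)$, and likewise for the singular subspaces. Hence, for either type $\bullet$ and every Borel $B\subset T\times S$,*
$$\begin{gathered}H_t\text{ has no $\bullet$ spectrum in }B_t\text{ for a.e. }t\\ \iff M(E)\text{ has no $\bullet$ spectrum in }B^E\text{ for a.e. }E.\end{gathered}\tag{4}$$
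*There is also one Borel set $\Sigma\subset T\times S$ such that, for a.e. $t$ and a.e. $E$, the sections $\Sigma_t$ and $\Sigma^E$ are essential supports of the absolutely continuous spectra of $H_t$ in $S$ and of $M(E)$ in $T$.*

Thus $U$ turns the graph Hamiltonian into multiplication by $E$, and the coupling constant into the Jacobi matrix.

### Every coupling

Call the data *regular* if, for some nonreal $z_0$ and constants $c,C>0$,
$$c\|u\|\le\|\gamma(z_0)u\|\le C\|u\|\tag{5}$$
for all sequences $u$, with infinite values allowed. Put $R=\mathbb R\setminus\overline D$.

For a self-adjoint operator $X$, let $P_0(X)$ be its pure point projection. For $0<s\le1$, let $P_s(X)$ project onto the vectors whose spectral measures are carried by sets of zero $s$-dimensional Hausdorff measure. In particular, $P_1(X)$ is the singular projection.

**Theorem 2.** *Suppose the data are regular, $H_0$ is self-adjoint and $R\neq\emptyset$. Then $H_t$ and $M(E)$ are self-adjoint for all $t\in\mathbb R$ and $E\in R$.*

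**(a)** *For each compact $J\subset R$ there is a constant $C_J$ such that*
$$C_J^{-1}\le\frac{\|(H_t-E-i\varepsilon)^{-1}f\|+\|f\|}{\|(M(E)-t+i\varepsilon)^{-1}\gamma(E)^*f\|+\|f\|}\le C_J\tag{6}$$
*for all $t\in\mathbb R$, $E\in J$, $0<\varepsilon\le1$ and $0\ne f\in\mathcal H$.*

**(b)** *Put $p_j(t,E,\varepsilon)=\varepsilon\|(M(E)-t+i\varepsilon)^{-1}\delta_j\|^2$. With limits taken as $\varepsilon\downarrow0$, define Borel subsets of $\mathbb R\times R$ by*
$$\Omega_0=\bigcup_j\{\lim\varepsilon p_j>0\},\qquad \Omega_s=\bigcup_j\{\limsup\varepsilon^{1-s}p_j=\infty\}\quad(0<s\le1),$$
$$\Omega_{ac}=\Big(\bigcup_j\{\limsup p_j>0\}\Big)\setminus\Omega_1 .$$
*For every $t\in\mathbb R$, every $E\in R$ and every $s\in[0,1]$,*
$$1_{(\Omega_s)_t}(H_t)=P_s(H_t)1_R(H_t),\qquad 1_{(\Omega_s)^E}(M(E))=P_s(M(E)).$$
*Every section of $\Omega_{ac}$ is an essential support of the absolutely continuous spectrum of $H_t$ in $R$, respectively of $M(E)$.*

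**(c)** *For $T=\mathbb R$ and $S=R$, the operator $U$ intertwines all the projections $P_s$. In particular, (4) also holds for the pure point and singular continuous types.*

The case $s=0$ of (b) is Exner's eigenvalue correspondence. The next proposition gives the scope of the hypotheses.

**Proposition 3.**

**(a)** *Under (i) and (ii), every $H_t$ is self-adjoint.*

**(b)** *Under (i)–(iii), the data are regular if $|W_vx|\asymp|x|$ uniformly in $v$. So Exner's assumptions (i)–(iv) imply regularity.*

**(c)** *The data are regular if all $\omega_v=0$, $\sup\ell_e<\infty$, $\sup\|q_e\|_{L^1}<\infty$, and $\sum_e\ell_e|(W_vx)_e|^2=|x|^2$, where the sum runs over the edge ends at $v$.*

**(d)** *Given any $H_0$ and any $E_0\in\mathbb R$, one can insert vertices of degree two, without changing $H_0$, and choose data as in (c) with $(-\infty,E_0]\subset R$.*

For use inside $\overline D$, note that $M(E)$ is self-adjoint whenever it is a bounded Hermitian matrix plus a direct sum of finite Hermitian blocks.

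## 3. Local identities

The identities in this section are standard in boundary triple theory. If $f,g\in\mathcal D$ and one of them lies in $\mathcal H_c$, integration by parts gives
$$\langle f,\tau g\rangle-\langle\tau f,g\rangle=\langle\Gamma_0f,\Gamma_1g\rangle-\langle\Gamma_1f,\Gamma_0g\rangle.\tag{7}$$
Indeed, the contribution of a vertex is $\langle a_v(f),b_v(g)\rangle-\langle b_v(f),a_v(g)\rangle$.

Take $f=\gamma(\bar\zeta)\delta_i$ and $g=\gamma(z)\delta_j$. This gives the entrywise identities
$$M(\bar z)^*=M(z),\qquad M(z)-M(\zeta)=(z-\zeta)\gamma(\bar\zeta)^*\gamma(z).\tag{8}$$
Taking $f=\gamma(\bar z)\delta_j$ and $g=(H^D-z)^{-1}h$ gives $\Gamma_1(H^D-z)^{-1}h=\gamma(\bar z)^*h$. Consequently, if $(M(z)-t)u=\gamma(\bar z)^*h$, then
$$\psi=(H^D-z)^{-1}h-\gamma(z)u\tag{9}$$
satisfies $(\tau-z)\psi=h$ and $\Gamma_1\psi=t\Gamma_0\psi$. This is Krein's formula.

Fix an orthonormal basis $(f_m)$ of $\mathcal H$ made up of bases of the spaces $L^2(e)$. For every real $E\notin D$,
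$$\operatorname{span}\{\gamma(E)^*f_m\}=\operatorname{span}\{\delta_j\}\qquad\text{(finite linear combinations).}\tag{10}$$
To see this, write $\gamma(E)=(\bigoplus_e\gamma_e)(\bigoplus_vW_v)$, where $\gamma_e:\mathbb C^2\to L^2(e)$ solves the boundary value problem on $e$. Each $\gamma_e$ is injective, so the vectors $\gamma_e^*f_m$ span $\mathbb C^2$. Each $W_v^*$ is surjective, and (10) follows.

## 4. Proof of Theorem 1

Choose finite vertex sets $V_n$ increasing to the whole vertex set. Define $H_{n,t}$, $\gamma_n$ and $M_n$ by replacing $d_v$ with $0$ outside $V_n$. Then $M_n$ is the finite principal submatrix of $M$ belonging to $V_n$.

On the edges meeting $V_n$, the operator $H_{n,t}$ is a self-adjoint compact quantum graph operator, so it has discrete spectrum there. On the remaining edges it equals $H^D$. Let $D_n$ be the union of the $\sigma(H_e^D)$ over edges meeting $V_n$. This set is closed and discrete.

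Fix $f\in\mathcal H_c$. Let $O$ be the complement in $\mathbb R$ of the union of the $\sigma(H_e^D)$ over edges carrying $f$. Then $O$ is open, $S\subset O$, and $\hat f(E)=\gamma(E)^*f$ extends continuously to $O$. Take $n$ so large that $V_n$ contains all endpoints of these edges. Let $\mu_{n,t}$ be the spectral measure of $f$ for $H_{n,t}$, and $\nu_{n,E}$ that of $\hat f(E)$ for $M_n(E)$.

**Step 1: finite graphs.** We claim that
$$\rho_n:=dt\,\mu_{n,t}(dE)=dE\,\nu_{n,E}(dt)\quad\text{on }\mathbb R\times O.\tag{11}$$
Only the compact part of $H_{n,t}$ matters here.

Let $J$ be a component of $\mathbb R\setminus D_n$. By Rellich's theorem [Ka, §II.6], the analytic Hermitian matrix $M_n(E)$ has analytic eigenvalues $t_j(E)$ and an analytic orthonormal eigenbasis $u_j(E)$ on $J$. By (8), $M_n'=\gamma_n^*\gamma_n>0$. Differentiating $M_nu_j=t_ju_j$ gives
$$\langle\gamma_nu_i,\gamma_nu_j\rangle=t_j'\delta_{ij}+(t_j-t_i)\langle u_i,u_j'\rangle .$$
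Thus $t_j'>0$. Moreover, by (1), the functions $\gamma_n(E)u_j(E)/\sqrt{t_j'(E)}$ with $t_j(E)=t$ form an orthonormal basis of the eigenspace of $H_{n,t}$ at $E$.

For Borel $F\ge0$, the substitutions $t=t_j(E)$ now give
$$\begin{aligned}\int_{\mathbb R}\int_JF\,d\mu_{n,t}\,dt&=\sum_j\int_{t_j(J)}\Big[F(t,E)\frac{|\langle u_j(E),\hat f(E)\rangle|^2}{t_j'(E)}\Big]_{E=t_j^{-1}(t)}dt\\&=\int_J\sum_jF(t_j(E),E)\,|\langle u_j(E),\hat f(E)\rangle|^2\,dE .\end{aligned}$$
This proves (11) on $\mathbb R\times J$.

It remains to show that $\rho_n(\mathbb R\times\{E\})=0$ for $E\in D_n\cap O$. Suppose $\psi$ and $\tilde\psi$ are eigenfunctions at $E$ for two different values of $t$. Then (7) gives $\Gamma_0\psi\perp\Gamma_0\tilde\psi$. These vectors lie in a finite-dimensional space. So, for all but finitely many $t$, every eigenfunction at $E$ has $\Gamma_0\psi=0$. Such an eigenfunction vanishes on the edges carrying $f$, because $E\in O$. Hence $\mu_{n,t}(\{E\})=0$ for those $t$, and (11) follows.

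The two forms of $\rho_n$ give two bounds that are uniform in $n$:
$$\rho_n(I\times O)\le|I|\,\|f\|^2,\qquad \rho_n(\mathbb R\times J)=\int_J\|\hat f(E)\|^2dE,\tag{12}$$
for all Borel $I\subset\mathbb R$ and $J\subset O$.

**Step 2: the limit.** For $\phi$ in the defining core of $H_t$, we have $H_{n,t}\phi=H_t\phi$ for all large $n$. Hence $H_{n,t}\to H_t$ in the strong resolvent sense for $t\in T$. In the same way $M_n(E)\oplus0\to M(E)$ for $E\in S$.

The approximating resolvents are continuous in $t$, by (9), and in $E\notin D$, respectively. The limiting families are therefore Borel, and the integrals in the theorem are defined.

We use an elementary fact. If measures converge vaguely and are all dominated by one Radon measure $m$, they converge on every relatively compact Borel set. This follows by approximating the indicator of the set in $L^1(m)$ by compactly supported continuous functions.

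Let $I\subset T$ be a bounded Borel set, and let $J\subset S$ be Borel and relatively compact in $O$. By dominated convergence,
$$\rho_n(I\times\cdot)\to\int_I\mu_t^f\,dt\ \text{ vaguely on }O,\qquad \rho_n(\cdot\times J)\to\int_J\nu_E^f\,dE\ \text{ vaguely on }\mathbb R .$$
By (12), the first sequence is dominated by $\|\hat f(E)\|^2dE$ and the second by $\|f\|^2dt$. Hence
$$\int_I\mu_t^f(J)\,dt=\lim_n\rho_n(I\times J)=\int_J\nu_E^f(I)\,dE .$$
These rectangles have finite measure, form a generating $\pi$-system, and countably many of them cover $T\times S$. This proves (a).

**Step 3: the unitary.** Let $f\in\mathcal H_c$. Let $F$ be a bounded Borel function vanishing outside $I\times S$ for some bounded $I\subset T$. Put
$$\Psi_{F,f}(t)=F(t,H_t)f,\qquad u_{F,f}(E)=F(M(E),E)\gamma(E)^*f .$$
By (2), these vectors have the same finite norm. Polarizing (2) and integrating $\overline FG$ gives
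$$\langle\Psi_{F,f},\Psi_{G,g}\rangle_{\mathcal K_H}=\langle u_{F,f},u_{G,g}\rangle_{\mathcal K_M}.$$
So $U\Psi_{F,f}=u_{F,f}$ defines an isometry between the linear spans. We check that both spans are dense.

Suppose $\Psi\in\mathcal K_H$ is orthogonal to every $\Psi_{F,f}$. Taking $F=1_{I\times S}$ with arbitrary bounded Borel $I\subset T$ shows that $\langle\Psi(t),f_m\rangle=0$ for all $m$ and a.e. $t$. Thus $\Psi=0$.

Suppose $u\in\mathcal K_M$ is orthogonal to every $u_{F,f}$. Take $F=1_{I\times J}$ with $I=T\cap[-N,N]$ and arbitrary Borel $J\subset S$. For a.e. $E$ we get
$$\langle u(E),1_{T\cap[-N,N]}(M(E))\gamma(E)^*f_m\rangle=0\quad\text{for all }m\text{ and all }N\in\mathbb N.$$
Letting $N\to\infty$ and using (10) gives $u=0$.

Hence $U$ extends to a unitary operator. The intertwining relation holds on the vectors $\Psi_{F,f}$ by definition, and therefore everywhere. The choice $F=1_B$ gives (3).

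**Step 4: spectral types.** Let $\rho^m$ be the $\sigma$-finite measure (2) for $f=f_m$. By Lebesgue decomposition, there are one planar Borel null set $Z$ and Borel functions $r_m\ge0$ such that
$$1_{Z^c}\,\rho^m=r_m(t,E)\,dt\,dE\quad\text{for all }m.$$

By Fubini's theorem, $Z_t$ is null for a.e. $t$. By uniqueness of disintegration, for a.e. $t$ and all $m$ the measure $\mu_t^{f_m}$ restricted to $S\setminus Z_t$ equals $r_m(t,E)\,dE$. Since $(f_m)$ is total, $1_{Z_t}(H_t)$ is the singular projection of $H_t$ in $S$.

The same argument in the other variable, using (10), shows that $1_{Z^E}(M(E))$ is the singular projection of $M(E)$ in $T$ for a.e. $E$. Now apply (b) with $F=1_Z$, and take $\Sigma=\bigcup_m\{r_m>0\}$. This proves (c). ∎

## 5. Proof of Theorem 2

For $z\notin\overline D$ we have
$$\gamma(z)=\big(1+(z-z_0)(H^D-z)^{-1}\big)\gamma(z_0).$$
The first factor acts edgewise, is bounded, and has a bounded inverse. So (5) holds locally uniformly for $z\notin\overline D$, and $\gamma(z):\ell^2\to\mathcal H$ is holomorphic in norm.

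Fix a compact $J\subset R$. Let $z=E+i\varepsilon$ with $E\in J$ and $0<|\varepsilon|\le1$. The constants below depend on $J$ but not on $t$, $E$ or $\varepsilon$. Put $K=\gamma(E)^*\gamma(z)$. By (8),
$$M(z)=M(E)+i\varepsilon K,\qquad\|K\|\le C,\qquad\operatorname{Re}K=\gamma(z)^*\gamma(z)\ge c>0 .$$
For $\theta\in[0,1]$, define closed operators on $\operatorname{dom}M(E)$ by
$$X_\theta=M(E)-t+i\varepsilon\big((1-\theta)+\theta K\big).$$
Taking the imaginary part of $\langle u,X_\theta u\rangle$ gives
$$\|X_\theta u\|\ge\min(1,c)\,|\varepsilon|\,\|u\|.\tag{13}$$

**Self-adjointness.** By (13) and stability of the index [Ka, §IV.5], the codimension of $\operatorname{ran}X_\theta$ is independent of $\theta$. At $\theta=0$ it is a deficiency index of $M(E)$. At $\theta=1$ it is the dimension of the space of $\ell^2$ solutions of $M(\bar z)u=tu$. By (1) and (5), this dimension equals $\dim\ker(H_t^*-\bar z)$.

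Using both signs of $\varepsilon$, we find that $H_t$ is self-adjoint if and only if $M(E)$ is. This holds for all $t\in\mathbb R$ and $E\in R$. Since $H_0$ is self-adjoint, all these operators are, and each $X_\theta$ is invertible.

**Proof of (a).** Let $\varepsilon>0$. The resolvent identity gives
$$X_1^{-1}=\big(1+i\varepsilon X_1^{-1}(1-K)\big)X_0^{-1},\qquad X_0^{-1}=\big(1-i\varepsilon X_0^{-1}(1-K)\big)X_1^{-1}.$$
By (13), both prefactors are uniformly bounded. Therefore
$$\|X_1^{-1}u\|\asymp\|X_0^{-1}u\|\quad\text{for every }u\in\ell^2.\tag{14}$$
By (9),
$$(H_t-z)^{-1}f=(H^D-z)^{-1}f-\gamma(z)X_1^{-1}\gamma(\bar z)^*f .$$
The first term has norm at most $C\|f\|$. Also $\|\gamma(\bar z)-\gamma(E)\|\le C\varepsilon$ and $\|X_1^{-1}\|\le C/\varepsilon$. Hence
$$\big\|(H_t-z)^{-1}f+\gamma(z)X_1^{-1}\gamma(E)^*f\big\|\le C\|f\|.$$
Together with (5) and (14), this gives (6).

**Proof of (b).** For a finite measure $\sigma$, put
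$$p_\sigma(x,\varepsilon)=\int\frac{\varepsilon\,d\sigma(y)}{(y-x)^2+\varepsilon^2}.$$
We use three classical facts.

* $\varepsilon p_\sigma(x,\varepsilon)\to\sigma(\{x\})$ for every $x$.
* $p_\sigma(x,\varepsilon)\to\pi\,d\sigma_{ac}/dx$ for a.e. $x$.
* For $0<s\le1$, the set $\{x:\limsup\varepsilon^{1-s}p_\sigma(x,\varepsilon)=\infty\}$ has zero $s$-dimensional Hausdorff measure. The restriction of $\sigma$ to its complement vanishes on all sets of zero $s$-dimensional Hausdorff measure. This is the Rogers–Taylor theorem in Poisson form [RJLS, §§2–3]; for $s=1$ it is de la Vallée Poussin's theorem.

For the spectral measure of a vector $g$ and a self-adjoint operator $X$, we have $p_\sigma(x,\varepsilon)=\varepsilon\|(X-x\pm i\varepsilon)^{-1}g\|^2$. Apply the three facts to a countable total family of vectors and take unions of the resulting sets. This yields sets whose spectral projections are the $P_s(X)$, and an essential support of the absolutely continuous spectrum.

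The family $(\delta_j)$ gives the assertions about $M(E)$. The family $(f_m)$ gives the assertions about $H_t$, except that the functions $p_j$ are replaced by
$$\tilde p_m=\varepsilon\|(H_t-E-i\varepsilon)^{-1}f_m\|^2 .$$
It remains to check that the two families define the same subsets of $\mathbb R\times R$.

Fix $(t,E)$ and one of the bounds $o(\varepsilon^{-1})$, $O(\varepsilon^{s-1})$, $o(1)$. The vectors $u$ for which $\varepsilon\|X_0^{-1}u\|^2$ satisfies this bound form a linear space. By (10), that space contains every $\delta_j$ if and only if it contains every $\gamma(E)^*f_m$. By (6), the latter holds if and only if every $\tilde p_m$ satisfies the bound. So the sets agree. They are Borel because $p_j$ is jointly continuous.

**Proof of (c).** Apply Theorem 1(b) with $F=1_{\Omega_s}$. ∎

## 6. Proof of Proposition 3

If $g''=pg$ on $[0,1]$ and $\|p\|_1\le P$, then
$$\|g\|_\infty+\|g'\|_\infty\le C_P\|g\|_2.\tag{15}$$
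Indeed, $|g'(x)-(g(1)-g(0))|\le\|g''\|_1$, so $\|g'\|_\infty\le(2+P)\|g\|_\infty$. Hence $|g|\ge\|g\|_\infty/2$ on an interval of length $1/(4+2P)$, which gives (15).

For a function on an edge $e$, let $a^e,b^e\in\mathbb C^2$ be the entries of the vectors $a_v,b_v$ belonging to the two ends of $e$.

**(a)** Let $\tau f=\pm if$ on $e$. Apply (15), rescaled, to the end segments of length $\inf\ell_e$. This gives
$$|a^e|+|b^e|\le C\|f\|_{L^2(e)}.\tag{16}$$
For $f\in\ker(H_t^*\mp i)$, the boundary terms in the edgewise Green identities are therefore absolutely summable. Grouped by vertices, they vanish. Hence $f=0$.

**(b)** For $\tau f=if$ on $e$, Green's identity and (16) give
$$\|f\|_{L^2(e)}^2=|\operatorname{Im}\langle a^e,b^e\rangle|\le C|a^e|\,\|f\|_{L^2(e)}.$$
So $\|f\|_{L^2(e)}\asymp|a^e|$. Squaring and summing over edges gives (5).

**(c)** Let $\ell_e\le L$ and $\|q_e\|_1\le Q$, and take $z_0=-Q^2+i$. For $h\in H_0^1(e)$ we have $\|h\|_\infty^2\le\|h\|\|h'\|$. Therefore
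$$\int_e\big(|h'|^2+q|h|^2\big)\ge\tfrac12\|h'\|^2-\tfrac12Q^2\|h\|^2.\tag{17}$$
Let $\tau f=z_0f$ on $e$. Let $g$ be the affine function with the same endpoint values, and put $h=f-g$. Test the equation against $h$, take real parts and use (17). This gives
$$\frac{\|h\|_\infty^2}{2L}\le\tfrac12\|h'\|^2\le(Q+|z_0|L)\,|a^e|\,\|h\|_\infty .$$
Thus $\|f\|_\infty\le C|a^e|$, and $\|f\|^2_{L^2(e)}\le C\ell_e|a^e|^2$. The reverse bound follows from (15) by rescaling $e$ to $[0,1]$. Summing over edges gives (5).

**(d)** Insert finitely many Kirchhoff vertices in each edge, so that every new edge has length at most $\eta$ and $\|q_e\|_1\le1$. Write all vertex conditions with $\omega_v=0$. Replacing $(W_v,A_v)$ by $(W_vG_v,G_v^*A_vG_v)$ with invertible $G_v$ does not change $H_0$, and a suitable $G_v$ gives the normalization in (c). By (17), $H^D\ge\pi^2/(2\eta^2)-1/2$, which exceeds $E_0$ for small $\eta$. ∎

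## 7. Applications

From now on $q=0$ and $E=k^2$. Every $H_t$ below is self-adjoint by Proposition 3(a).

### 7.1 Arbitrary couplings on a regular graph

Take a $d$-regular graph with unit edges, adjacency operator $\Delta$, and $\delta$ couplings $\alpha_v+t$, where $\alpha$ is any real sequence. Put $h_g=\Delta-g\alpha$ and $g(E)=k^{-1}\sin k$.

**Corollary 4.** *Let $\Lambda\subset\mathbb R^2$ be Borel and $\bullet\in\{ac,sc,pp\}$. Suppose that, for a.e. $g$, the operator $h_g$ has no $\bullet$ spectrum in $\{x:(g,x)\in\Lambda\}$. Then, for a.e. $t$, the operator $H_t$ has no $\bullet$ spectrum in*
$$\{E\notin D:\ (g(E),\,d\cos k+tg(E))\in\Lambda\}.$$

*Proof.* Here $D$ is discrete and $M(E)=(h_{g(E)}-d\cos k)/g(E)$. The function $g(E)$ is analytic and nonconstant, so preimages of null sets are null. Apply Theorem 2(c). ∎

For example, take the chain $\mathbb Z$ with $\alpha_n=\lambda\cos2\pi(n\theta+y)$, a quasiperiodic Kronig–Penney model (compare [BFLT]). For Diophantine $\theta$ and a.e. $y$, the operator $h_g$ is purely absolutely continuous if $|g\lambda|<2$ and pure point if $|g\lambda|>2$ [Ji]. Hence, for a.e. $(y,t)$ and outside $D$, the operator $H_t$ is purely absolutely continuous where $|\lambda\sin k|<2|k|$ and pure point where $|\lambda\sin k|>2|k|$.

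### 7.2 The magnetic rectangular lattice

Consider the planar lattice of [Ex, Example 4.2]. It has sides $\ell_1,\ell_2$, magnetic flux $\Phi$ per cell, and the same $\delta$ or $\delta'_s$ coupling at every vertex.

**Corollary 5.** *If $\ell_1\ne\ell_2$, then for every $\Phi$ and almost every coupling constant, the spectrum is purely absolutely continuous outside the discrete set $D$.*

*Proof.* In the Landau gauge,
$$(M(E)u)_{n,m}=b_1(u_{n+1,m}+u_{n-1,m})+b_2(e^{i\Phi n}u_{n,m+1}+e^{-i\Phi n}u_{n,m-1})+c(E)u_{n,m}.$$
Here $c(E)$ is a real scalar, $b_j=k/\sin k\ell_j$ for $\delta$ couplings, and $b_j=-1/(k\sin k\ell_j)$ for $\delta'_s$ couplings.

Fourier transform in $m$. Up to an affine change of variable, the spectral measure of $\delta_{n,m}$ becomes the average over $p$ of spectral measures of the almost Mathieu operator
$$u_{n+1}+u_{n-1}+2\lambda(E)\cos(\Phi n+p)u_n,\qquad\lambda(E)=\frac{\sin k\ell_1}{\sin k\ell_2}.$$
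For rational $\Phi/2\pi$, this average is absolutely continuous by periodicity. For irrational $\Phi/2\pi$, it is the density of states measure. Avila and Damanik [AD] proved that this measure is absolutely continuous if and only if $|\lambda|\ne1$.

The function $\lambda(E)$ is meromorphic, and $\lambda(0)=\ell_1/\ell_2\ne\pm1$. So $M(E)$ is purely absolutely continuous for all but countably many $E$. Apply (4). ∎

For $\ell_1=\ell_2$ and irrational $\Phi/2\pi$, the matrix $M(E)$ is instead an affine function of the critical Harper operator, whose spectrum has measure zero.

### 7.3 The Maryland comb

Take a half-line with a Dirichlet condition at $0$. At each point $nL$, $n\ge1$, attach a tooth of length $\ell_n$ with a Dirichlet end, using a $\delta$ coupling of strength $\alpha_n+t$. With $u_0=0$,
$$(M(E)u)_n=\frac{k}{\sin kL}\,(u_{n+1}+u_{n-1}-2\cos kL\;u_n)-(k\cot k\ell_n+\alpha_n)u_n.\tag{18}$$
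The off-diagonal part is bounded, so $M(E)$ is self-adjoint for every real $E\notin D$. For $k>0$, the squared norm of $\gamma(E)u$ on the $n$-th tooth is
$$\frac{|u_n|^2}{\sin^2k\ell_n}\int_0^{\ell_n}\sin^2kx\,dx.\tag{19}$$

Exner [Ex, Example 4.3] proposed the tooth lengths $|n|\ell$, $n\in\mathbb Z$. The Dirichlet tooth of length zero splits that comb into two copies of ours. Here $\sigma(H^D)=[0,\infty)$, so theorems that need a gap say nothing at positive energies.

**Corollary 6.** *Let $\ell_n=n\ell$ and $\alpha_n=0$.*

**(a)** *For a.e. $t$, the operator $H_t$ has dense pure point spectrum in $[0,\infty)$. Its eigenfunctions with energies in $(0,\infty)\setminus D$ decay exponentially in $n$.*

**(b)** *For a.e. $t\in(-4/L,0)$, the interval $(-\kappa_t^2,0)$ is filled by purely absolutely continuous spectrum, where $\kappa_t>0$ solves $\kappa(1+2\tanh(\kappa L/2))=-t$. Thus $E=0$ is a mobility edge.*

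*Proof.* (a) Weyl sequences on long teeth show that $[0,\infty)\subset\sigma(H_t)$.

Put $\theta=k\ell/\pi$. Let $S_0$ be the set of $E\in(0,\infty)\setminus D$ with $\inf_{n\ge1}n^2|\sin\pi\theta n|>0$. This set has full measure in $(0,\infty)$. Fix $E\in S_0$. We first show that every polynomially bounded solution of $M(E)u=tu$ decays exponentially. The argument is the classical one for the Maryland model [GFP, FP].

Extend $u$ by zero to $n\le0$. Put
$$\lambda=\sin kL\ne0,\qquad x=2\cos kL+t\lambda/k,\qquad y_n=u_{n+1}+u_{n-1}-xu_n.$$
Then $y_n\sin\pi\theta n=\lambda u_n\cos\pi\theta n$ for all $n\in\mathbb Z$, including $n\le0$. Equivalently,
$$e^{2\pi i\theta n}(y_n-i\lambda u_n)=y_n+i\lambda u_n .$$
Consider the periodic distributions $\tilde u(p)=\sum u_ne^{inp}$ and $w=(2\cos p-x-i\lambda)\tilde u$. The last equation becomes
$$w(p+2\pi\theta)=e^{i\phi(p)}w(p),\qquad\phi(p)=2\arg(2\cos p-x+i\lambda).$$
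The function $\phi$ is real analytic and periodic. By the condition on $\theta$, division of Fourier coefficients gives a real analytic periodic function $\chi$ and a constant $\phi_0$ with
$$\phi(p)=\phi_0+\chi(p+2\pi\theta)-\chi(p).$$
The Fourier coefficients $c_n$ of $e^{-i\chi}w$ then satisfy $(e^{2\pi i\theta n}-e^{i\phi_0})c_n=0$. Since $\theta$ is irrational, at most one of them is nonzero. Hence $\tilde u$ is analytic, and $u$ decays exponentially. By (19) and the condition on $\theta$, so does $\gamma(E)u$.

The solutions $u_n(t)$ with $u_1=1$ are the orthonormal polynomials of the spectral measure $\nu$ of the cyclic vector $\delta_1$. Therefore $\sum n^{-2}u_n(t)^2<\infty$ for $\nu$-a.e. $t$. By what we have just shown, $M(E)$ is pure point.

Now apply (3) to
$$B=\big(\mathbb R\times((0,\infty)\setminus D)\big)\setminus\{(t,E):E\in S_0,\ t\text{ is an eigenvalue of }M(E)\}.$$
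This set is Borel, because $1_{\{t\}}(M(E))$ is the strong limit of $i\varepsilon(M(E)-t+i\varepsilon)^{-1}$. We get $1_{B_t}(H_t)=0$ for a.e. $t$. Every positive energy outside $B_t\cup D$ is a simple eigenvalue of $H_t$ with an exponentially decaying eigenfunction. There are only countably many such energies, and $D$ is countable. This proves (a).

(b) For $E=-\kappa^2$, the matrix (18) is an exponentially decaying perturbation of a constant Jacobi matrix. It therefore has purely absolutely continuous spectrum, with a.e. positive density, in the open band
$$-\kappa-2\kappa\coth(\kappa L/2)<t<-\kappa-2\kappa\tanh(\kappa L/2).$$
For $-4/L<t<0$, the first inequality always holds, and the second means $\kappa<\kappa_t$. Apply Theorem 1(c). ∎

Corollaries 4–6 concern almost every coupling. They do not decide the spectral type at a prescribed value such as $t=0$.

## 8. Sharpness

**Exceptional couplings occur in (4), even under (i)–(iv).** Place vertices on $\mathbb R$ with independent spacings, equal to $1$ or $2$ with probability $1/2$ each. Give every vertex the $\delta$ coupling $t$. For each $t\ne0$, the operator $H_t$ almost surely has a basis of eigenfunctions, by the main theorem of [DFHKS].

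By Fubini's theorem, we can fix a realization for which this holds for a.e. $t$. By Theorem 2(c), $M(E)$ is then pure point for a.e. $E$. But $H_0$ is the free Laplacian on $\mathbb R$, which is purely absolutely continuous. So "a.e. $t$" cannot be replaced by "every $t$" in (4).

**In the generality of Theorem 1, point and singular continuous spectra need not correspond.** In (18), take $\alpha_n=n^3$ and $\ell_n=e^{n^2}$.

On any bounded interval of $k$, the set where $|\sin k\ell_n|<n^{-2}$ has measure $O(n^{-2})$. By the Borel–Cantelli lemma, there is a Borel set $S_1\subset(0,\infty)\setminus D$ of full measure on which $|\cot k\ell_n|\le n^2$ for all large $n$. For $E\in S_1$, the diagonal of $M(E)$ tends to $-\infty$, so $M(E)$ has compact resolvent.

For these $E$ and any $t$, the transfer matrices of $M(E)u=tu$ have determinant one and norm $O(n^3)$. Every nonzero solution therefore satisfies
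$$|u_n|^2+|u_{n+1}|^2\ge c\,C^{-n}(n!)^{-6}.$$
Hence $\sum\ell_n|u_n|^2=\infty$, and (19) shows that $\gamma(E)u\notin\mathcal H$. So no $H_t$ has an eigenvalue in $S_1$.

By (3) and (4), for a.e. $t$ the part of $H_t$ in $(0,\infty)\setminus D$ is carried by $S_1$ and is singular. It is therefore purely singular continuous. Since $\mathcal K_M\ne0$ for $T=\mathbb R$ and $S=S_1$, this part is nonzero for a set of $t$ of positive measure. Here $U$ maps singular continuous spectrum onto pure point spectrum, so Theorem 2(c) does not extend to the generality of Theorem 1.
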